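\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{{\bfseries\itshape #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\topic}[1]{\vspace{0.3cm}\noindent{\bf #1}\par}

\title{Periodic orbits and chaos in nonholonomic Chaplygin systems without Hamiltonisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every nonholonomic Chaplygin system whose shape space is a closed surface of negative Euler characteristic has positive topological entropy on each energy level above the maximum of the potential. If the system is analytic, these levels carry no non-constant analytic first integral. The theorems of Dinaburg and Kozlov on surfaces therefore hold without Hamiltonisation and without an invariant measure. This follows from a structure theorem for arbitrary reversible path geometries. A surface of genus $g\geq2$ always has a pants decomposition by closed trajectories, and there is a multicurve $\Gamma$ such that a non-trivial free homotopy class contains a closed trajectory exactly when it can be made disjoint from $\Gamma$. Every multicurve occurs, and a non-empty one obstructs measure preservation. With three or more degrees of freedom an exponentially growing fundamental group no longer forces chaos.
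\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A large part of the geometric theory of nonholonomic systems is a search for invariants of the flow from which dynamical conclusions can be drawn. For \emph{Chaplygin systems}, whose reduced equations describe a forced mechanical system on a shape space $S$ of dimension $r$, this search goes back to Chaplygin~\cite{Chap} and was put in geometric form in \cite{Koi,CCLM,GNM}. Garc\'ia-Naranjo and Marrero~\cite{GNM} encode the reaction forces in the \emph{gyroscopic tensor} $\T$ and determine when the natural almost symplectic structure is conformally symplectic. For $r=2$ this happens precisely when the contraction $\Theta$ of $\T$ is an exact 1-form. The system is then Hamiltonian in a new time.

A Hamiltonisation of this kind has strong consequences. Suppose that $S$ is a closed surface of genus $g\geq2$ and that the energy exceeds the maximum of the potential. The trajectories are then the geodesics of a Riemannian metric. Hence every non-trivial free homotopy class contains a closed trajectory, the topological entropy is positive (Dinaburg~\cite{Din}), and there is no additional analytic first integral (Kozlov~\cite{Koz79}).

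Exactness of $\Theta$ is exceptional, since every 1-form arises from some Chaplygin system (Lemma~\ref{L:realise}). In general there is no length to minimise, no invariant volume is available, and the flow may have attractors. In this paper we determine which of the three conclusions above survive.

\topic{Chaos forced by the shape space}

The last two survive unconditionally. If $r=2$ and $\chi(S)<0$, every energy level above the maximum of the potential has positive topological entropy and exponentially many periodic orbits. In the analytic case it has no non-constant analytic first integral (Corollary~\ref{C:Chap}). Nothing is assumed about the kinetic energy or the constraints. For instance, a rigid body of genus at least two that rolls without slipping or twisting over a small fixed ball is chaotic for every distribution of mass (Section~\ref{SS:rubber}).

\topic{The homotopy classes of periodic orbits}

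The first conclusion can fail, and our main result, Theorem~\ref{T:main}, describes exactly how. The surface is always cut by simple closed trajectories into $2g-2$ pairs of pants and some annuli. Some of these annuli may be \emph{opaque}, meaning that no trajectory goes through them. We show that they are the only obstruction: a non-trivial free homotopy class contains a closed trajectory if and only if it can be made disjoint from the cores of the opaque annuli.

An opaque annulus excludes every absolutely continuous invariant probability measure of full support on the energy level. It is therefore an obstruction to Hamiltonisation with any symplectic form and any time reparametrisation.

\topic{Sharpness}

Any multicurve is the set of opaque cores of some Chaplygin system. Thus the number $3g-3$ of isotopy classes of essential simple closed trajectories given by the theorem is optimal. The entropy statement fails on the torus, and it fails without reversibility. Dinaburg's theorem holds for geodesic flows in all dimensions, but for every $r\geq3$ there are Chaplygin systems with zero entropy whose shape space has a fundamental group of exponential growth (Section~\ref{SS:limits}).

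\topic{Earlier work and method}

The only property of the equations that we use is that a trajectory run backwards is again a trajectory. Our results thus hold for every reversible path geometry, and in particular for all affine connections and all Gaussian thermostats on surfaces.

For geodesic flows the picture goes back to Hadamard~\cite{Had} and Morse~\cite{Morse}. Denvir and MacKay~\cite{DM} obtained positive entropy from contractible closed geodesics, and Macarini and Schlenk~\cite{MS} extended Dinaburg's theorem to Reeb flows. All of these arguments rest on a variational principle. The closest non-variational result known to us is Choi's decomposition of \emph{flat} real projective surfaces into convex pieces and annuli~\cite{Choi}. Theorem~\ref{T:main} may be regarded as its counterpart for arbitrary path geometries, where no developing map exists.

Other non-Hamiltonian results have additional hypotheses or narrower conclusions. Thermostats have been studied under hyperbolicity or curvature assumptions, or in the absence of conjugate points \cite{Woj,DP,EM}. Boulanger, Ghazouani and Tahar~\cite{BGT} prove that closed dilation surfaces, which are flat with singular points, contain a closed geodesic. Kozlov~\cite{Koz22} excludes \emph{polynomial} integrals for circulatory systems on surfaces of higher genus.

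Our proof replaces minimisation by convexity. We cut the surface along closed trajectories for as long as possible and study the regions that remain. Graphs made of trajectories divide such a region into convex pieces, whose number is controlled by the Euler characteristic. This count, combined with a shooting argument, forces the region to be a pair of pants. Two auxiliary ideas are borrowed. Cutting corners along chords adapts Birkhoff's shortening process (see also \cite{HS}), and building a length from a measure on trajectories is Busemann's construction (see \cite{APB}).

\topic{Structure of the paper}

Section~\ref{S:prelim} recalls the reduced equations and fixes terminology. Section~\ref{S:main} contains the main results and their proofs, except for two technical lemmas that are proved in the appendices. Examples are treated in Section~\ref{S:ex} and open questions in Section~\ref{S:future}. The main statements are:
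\begin{enumerate}
\item[$\bullet$] Theorem~\ref{T:main}, on the pants decomposition and the homotopy classes of closed trajectories;
\item[$\bullet$] Theorem~\ref{T:entropy} and Corollary~\ref{C:Chap}, on entropy and non-integrability;
\item[$\bullet$] Theorem~\ref{T:empty}, which is the key geometric step.
\end{enumerate}

\section{Preliminaries}\label{S:prelim}

\subsection{Chaplygin systems}

A \defn{Chaplygin system} is a mechanical system on a manifold $Q$ with a constraint distribution $D$ and a symmetry group. The group acts freely and properly, it preserves $D$, the kinetic energy metric $\langle\cdot,\cdot\rangle_Q$ and the potential, and its orbits are complementary to $D$. The quotient $S$ is the \defn{shape space}, and $r=\dim S$. It inherits a potential $U$ and a metric $\langle Y,Z\rangle=\langle\hor Y,\hor Z\rangle_Q$, where $\hor$ denotes the lift to $D$. The \defn{gyroscopic tensor} of \cite{GNM} is determined by
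\begin{equation}\label{eq:T}
\langle\T(Y,Z),X\rangle=\big\langle[\hor Y,\hor Z]-\hor[Y,Z],\,\hor X\big\rangle_Q .
\end{equation}
In terms of the Levi-Civita connection of $S$, the reduced equations \cite[Section 3.2]{GNM} read
\begin{equation}\label{eq:reduced}
\langle\nabla_{\dot s}\dot s+\operatorname{grad}U,\,Y\rangle=-\langle\T(Y,\dot s),\dot s\rangle\qquad\text{for all }Y.
\end{equation}
They preserve the energy $H=\frac12|\dot s|^2+U$.

Suppose that $r=2$ and that $S$ is closed and oriented, and let $J$ be the rotation by $\pi/2$. Then $\T(Y,Z)=\Theta(Z)Y-\Theta(Y)Z$ for a 1-form $\Theta$. On a level $H=h>\max U$, a trajectory with unit tangent $v$ has geodesic curvature
\begin{equation}\label{eq:lambda}
\lambda(v)=\Theta(Jv)-\frac{dU(Jv)}{2(h-U)} .
\end{equation}
This is an odd function of $v$.

\subsection{Path geometries}

\begin{definition}
A (reversible) \defn{path geometry} on a closed oriented Riemannian surface $S$ is a function $\lambda\in C^\infty(T^1S)$ with $\lambda(-v)=-\lambda(v)$. Its \defn{paths} are the unit speed solutions of $\nabla_{\dot\gamma}\dot\gamma=\lambda(\dot\gamma)J\dot\gamma$, and its \defn{flow} is the corresponding flow on $T^1S$.
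\end{definition}

We say that two paths \defn{cross} if they meet transversally. We shall use three local facts.
\begin{enumerate}
\item[(L1)] Two paths that are tangent at a point coincide, up to the direction and origin of time.
\item[(L2)] There is $\varepsilon_0>0$ such that path segments of length at most $\varepsilon_0$, called \defn{chords}, are simple and are determined by their endpoints. Any two sufficiently close points are joined by a chord. It depends continuously on them, and its length is at most twice their distance.
\item[(L3)] Two paths that pass very close to each other without crossing are nearly parallel there.
\end{enumerate}
Fact (L1) is where reversibility enters. Fact (L2) is classical \cite{Whi}, and (L3) follows from (L1) and compactness.

\subsection{Polygons and nets}

A \defn{polygon} is a compact connected surface $W$ with corners, together with an immersion in $S$, such that the sides are paths and all corners have angle less than $\pi$. It may have any topological type, and it may have boundary components without corners. The metric and the paths of $S$ are pulled back to $W$. Polygons have the following properties.
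\begin{enumerate}
\item[(P1)] The chord joining two sufficiently close points of $W$ lies in $W$. Indeed, by (L2), a chord with both ends on one side of a short path segment stays on that side.
\item[(P2)] By (L1), a complete path in $W$ either lies in the interior or is a boundary component without corners.
\item[(P3)] Let $v$ be a unit vector based in $W$. Suppose that its path runs in the interior for $0<t<\tau$ and reaches $\partial W$ at time $\tau$, or else that $v$ points strictly out of $W$. Then the time at which paths leave $W$ is continuous at $v$, among vectors based in $W$. This follows from (P1), because by (L1) the exit is transversal.
\end{enumerate}

A \defn{region} is a component of the surface obtained by cutting $S$ along finitely many (possibly no) disjoint simple closed paths. It is \defn{empty} if its interior contains no simple closed path.

A \defn{net} in a region $P$ is a finite embedded graph $G\supset\partial P$ whose edges are path segments, and whose consecutive edges at each vertex make an angle of at most $\pi$ in $P$. In most of our nets every segment ends on $\partial P$ or at an interior point of another segment. Cutting $P$ along $G$ gives polygons, the \defn{pieces} of $G$. We call $c(G)=-\chi(G)$ the \defn{cost} of $G$. By additivity of the Euler characteristic,
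\begin{equation}\label{eq:euler}
\sum_{W\text{ piece of }G}\chi(W)=\chi(P)+c(G).
\end{equation}

A \defn{ray} in $P$ is a path that starts transversally from $\partial P$, followed until it returns to $\partial P$, if it ever does. A \defn{seam} is a simple ray joining two different boundary components.

\section{Closed paths on surfaces of negative Euler characteristic}\label{S:main}

\subsection{Main results}

\begin{theorem}\label{T:main}
Consider a path geometry on a closed oriented surface $S$ of genus $g\geq2$. There are disjoint simple closed paths that cut $S$ into $2g-2$ pairs of pants and at most $3g-3$ annuli, with the following properties.
\begin{enumerate}
\item[(i)] If $P$ is one of the pairs of pants, every non-trivial free homotopy class of loops in $P$ contains a closed path lying in $P$. Its length is at most a constant times the word length of the class.
\item[(ii)] Call one of the annuli \defn{opaque} if no path segment in it joins its two boundary components, and let $\Gamma$ be the union of the cores of the opaque annuli. A non-trivial free homotopy class of loops in $S$ contains a closed path if and only if it has a representative disjoint from $\Gamma$.
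\item[(iii)] If the flow preserves an absolutely continuous probability measure of full support, then $\Gamma=\emptyset$.
\end{enumerate}
\end{theorem}

By item (ii), the isotopy class of $\Gamma$ depends only on the path geometry.

\begin{theorem}\label{T:entropy}
Suppose that a path geometry on a closed oriented surface has a region of negative Euler characteristic. Then its flow has positive topological entropy, and the number of closed paths of length at most $T$ grows at least exponentially in $T$.
\end{theorem}

The hypothesis always holds in genus $g\geq2$. It holds on the torus if there is a contractible simple closed path, and on the sphere if three closed paths bound disjoint discs. For geodesic flows these last two cases are due to Denvir and MacKay~\cite{DM}.

\begin{corollary}\label{C:Chap}
Consider a Chaplygin system whose shape space is a closed surface with $\chi(S)<0$, and let $h>\max U$.
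\begin{enumerate}
\item[(i)] The reduced flow on $\{H=h\}$ has positive topological entropy and exponentially many periodic orbits.
\item[(ii)] If the system is real analytic, every analytic first integral on $\{H=h\}$ is constant.
\item[(iii)] If $S$ is oriented, Theorem~\ref{T:main} applies to the trajectories of energy $h$. If $\Gamma\neq\emptyset$, no time reparametrisation makes the reduced system Hamiltonian with Hamiltonian $H$ near this level.
\end{enumerate}
\end{corollary}

\subsection{Decomposition into empty regions}

The proofs of the next two lemmas are postponed to Appendices~\ref{A:tight} and \ref{A:thin}. Their constants depend only on the path geometry.

\begin{lemma}\label{L:tight}
There is $\kappa>0$ with the following property. Let $\sigma$ be a boundary component of a polygon $W$ that is not contractible in $W$. Then $W$ contains a closed path that is freely homotopic to $\sigma$, does not cross itself in $W$, and has length at most $\len\sigma+\kappa\area W$.
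\end{lemma}

\begin{lemma}\label{L:thin}
There is $a>0$ such that every region with non-empty boundary and area less than $a$ is an annulus, and the lengths of its boundary components differ by a factor of at most $2$.
\end{lemma}

\begin{proposition}\label{P:cut}
Every region $R$ with $\chi(R)<0$ can be cut along finitely many disjoint simple closed paths into discs, annuli, and empty regions of negative Euler characteristic.
\end{proposition}

\begin{proof}
Given a finite family of disjoint simple closed paths in the interior of $R$, let $m$ be the total number of boundary components of those resulting regions that have $\chi<0$. By Lemma~\ref{L:thin} at most $\area(R)/a$ of the regions are discs. A surface with $\chi<0$ has at most $3|\chi|$ boundary components, so $m\leq3(|\chi(R)|+\area(R)/a)$.

Choose a family with maximal $m$, and let $P$ be one of its regions with $\chi(P)<0$. Every simple closed path in the interior of $P$ is parallel to a boundary component, since otherwise adding it would increase $m$.

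Let $c_0$ be a boundary component of $P$. Inductively, choose a simple closed path $c_{k+1}$ in the interior of the remaining part of $P$ and parallel to $c_k$, so that the annulus between them has at least half the supremum of the possible areas. Remove this annulus. If the process stops, no path parallel to the new boundary component is left.

If it does not stop, the areas removed are summable. For some $N$ all the annuli between $c_N$ and $c_k$, $k>N$, have area less than $a$, so by Lemma~\ref{L:thin} the lengths of the $c_k$ are bounded. A subsequence converges to a closed path that is homotopic to $c_0$ and does not cross itself. It lies beyond every $c_k$. It is not another boundary component, because $P$ is not an annulus. Its image $c_\infty$ is therefore a simple closed path in the interior of $P$, parallel to $c_0$. No further path parallel to $c_0$ lies beyond $c_\infty$, because the areas removed tend to zero. We cut along $c_\infty$.

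Treating each boundary component in turn leaves an empty region.
\end{proof}

\subsection{Empty regions are pairs of pants}

\begin{theorem}\label{T:empty}
An empty region $P$ with $\chi(P)<0$ is a pair of pants. Any two of its boundary components are joined by a seam, and there are two disjoint seams that cut $P$ into a disc.
\end{theorem}

Throughout this subsection $P$ is an empty region with $\chi(P)<0$, and nets are assumed to be different from $\partial P$. A piece is a \defn{collar} of a component $C$ of $\partial P$ if it is an annulus having $C$ as a boundary component without corners. Its other boundary component is the \defn{rim}. A collar is \defn{exposed} if its rim contains an arc of $\partial P$. The main difficulty will be to find an exposed collar.

\begin{lemma}\label{L:pieces}
Every piece of a net $G$ has a corner, and is either a disc or a collar. The number of discs is $\chi(P)+c(G)$. In particular, a net of cost $1$ has no disc, and a net of cost $2$ has at most one.
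\end{lemma}

\begin{proof}
A boundary component of a piece that has no corners is a simple closed path. Since $P$ is empty, it is a component of $\partial P$. Every piece $W$ has a boundary component $\sigma$ that is not contained in $\partial P$, and $\sigma$ therefore has a corner.

Suppose that $W$ is not a disc. Lemma~\ref{L:tight} gives a closed path in $W$ that is homotopic to $\sigma$ and does not cross itself. It cannot lie in the interior, so by (P2) it runs along a boundary component $C\neq\sigma$ without corners. As $\sigma$ is homotopic to a multiple of $C$, the piece is an annulus. The count follows from \eqref{eq:euler}.
\end{proof}

\begin{lemma}\label{L:draw}
\begin{enumerate}
\item[(i)] Let $K$ be a non-empty compact invariant set of unit vectors based in the interior of $P$. Every neighbourhood of its projection contains a graph $G_0$ such that $\partial P\cup G_0$ is a net of cost at most $2$.
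\item[(ii)] Let $\gamma$ be a ray that starts on the boundary component $A$ and is defined and injective on $[0,\infty)$. There are a time $t_*$ and a chord $I$ disjoint from $A$ such that $I$ ends transversally on $\gamma[0,t_*)\cup\partial P$ at both ends, and $\gamma$ first meets the interior of $I$, transversally, at time $t_*$. Thus $\partial P\cup\gamma[0,t_*]\cup I$ is a net of cost $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be any injective half-path in $P$, and let $\mu$ be a path in a minimal subset of its $\omega$-limit set. Then $\mu$ crosses neither $\gamma$ nor itself, since a crossing would make $\gamma$ cross itself. So $\mu$ is either a component of $\partial P$, or is injective, recurrent and contained in the interior.

In the second case take a short chord crossing $\mu$. By (L3) it is transversal to $\gamma$. It meets $\mu$ in infinitely many points, and each of them is a limit of points where $\gamma$ crosses the chord. Considering three of them, we see that some crossing $\gamma(t_*)$ lies between two earlier crossings. Let $I$ be the part of the chord between the earlier crossings nearest to $\gamma(t_*)$ on either side. This proves (ii) when $\mu$ is interior.

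If in (ii) the path $\mu$ is a boundary component $B$, then $B\neq A$, for otherwise $\gamma$ would cross its initial segment. Take a short chord orthogonal to $B$. Let $I$ be its part between $B$ and the first point where $\gamma$ meets it, and let $t_*$ be the next time at which $\gamma$ meets $I$.

For (i), let $\mu$ be a path in a minimal subset of $K$. It is recurrent in both directions of time, and it is not a simple closed path. If it crosses itself, so do both of its halves. In that case choose a simple loop $\mu[t_1,t_2]$, and prolong it backwards from $t_1$ until it first meets the part already drawn. This graph has cost $1$. If $\mu$ is injective, apply the construction above to $\gamma=\mu|_{[0,\infty)}$, and prolong $\mu[0,t_*]$ backwards until it first meets $I$, as it must by recurrence. Together with $I$ this gives a graph with four trivalent vertices, of cost $2$.
\end{proof}

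It follows that $\partial P\neq\emptyset$. Otherwise Lemma~\ref{L:draw}(i) would give a net of cost at most $2$ whose pieces are all discs. Then $\chi(P)+2\geq1$, which is impossible for a closed oriented surface with $\chi<0$.

\begin{lemma}\label{L:escape}
No half-path stays forever in a disc piece. A half-path that stays forever in a collar of $C$ accumulates on $C$, and so it crosses every ray starting on $C$.
\end{lemma}

\begin{proof}
Consider a minimal subset of the $\omega$-limit set. By (P2) it suffices to show that it cannot be based in the interior of the piece. If it were, Lemma~\ref{L:draw}(i) would give a net $\partial P\cup G_0$ with $G_0$ inside a set $N\subset P$ that is an embedded disc or an annular neighbourhood of a boundary component. The set $P\setminus N$ is connected and carries the non-abelian group $\pi_1(P)$. The piece containing it is neither a disc nor an annulus, which contradicts Lemma~\ref{L:pieces}.
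\end{proof}

\begin{lemma}\label{L:collar}
In a collar of $C$, every ray starting on $C$ reaches the rim without meeting itself or returning to $C$. The points where the rays orthogonal to $C$ reach the rim define a continuous map of degree one from $C$ to the rim. In particular, every arc of $\partial P$ on the rim is joined to $C$ by a seam lying in the collar.
\end{lemma}

\begin{proof}
Suppose that the ray meets itself or $C$ before it reaches the rim, and stop it the first time this happens. Together with $\partial P$ it forms a net of cost $1$. The union of the stopped ray with $C$ is a connected graph in an annulus with two independent cycles, so it cuts off a disc. This contradicts Lemma~\ref{L:pieces}. By Lemma~\ref{L:escape} a simple ray from $C$ cannot stay in the collar forever, so it reaches the rim.

The map is continuous by (P3). The rays give a homotopy in the collar between this map and the inclusion of $C$, so it has degree one and is onto.
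\end{proof}

\begin{proposition}\label{P:exposed}
Some net in $P$ has an exposed collar.
\end{proposition}

\begin{proof}
Suppose not. If an edge of a net ends on a component $A$ of $\partial P$, then every piece with a side on $A$ must be a disc. Lemma~\ref{L:pieces} has two consequences.
\begin{enumerate}
\item[(a)] Every ray is defined and injective on $[0,\infty)$. Otherwise we stop it when it first meets itself or $\partial P$, and obtain a net of cost $1$ with a disc.
\item[(b)] If a net of cost $2$ has an edge ending on $A$, then it has exactly one disc, and this disc has a side on $A$.
\end{enumerate}
We shall contradict (a) by producing two rays that meet head-on.

Fix a ray $\gamma$ starting on $A$, and let $G=\partial P\cup\gamma[0,t_*]\cup I$ be the net of Lemma~\ref{L:draw}(ii). Its unique disc $W$ has a side $e$, which is $A$ cut open at $\gamma(0)$. The other pieces are collars. By the \emph{source} of a piece we mean $e$ for $W$, and $C$ for a collar of $C$.

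Draw $I$ horizontally, with left end $x_1$ and right end $x_2$, so that $\gamma$ arrives at $x_*=\gamma(t_*)$ from below. Three sides of pieces lie on $I$: the upper side of $[x_1,x_2]$, and the lower sides of $[x_1,x_*]$ and $[x_*,x_2]$.

\smallskip
\emph{Step 1. Let $d$ be one of these three sides, and let $V$ be its piece. There is a continuous one-parameter family of rays, each running in the interior of $V$ from the source to $d$, whose endpoints move within $d$ from one end of $d$ to the other.}

For a collar this follows from Lemma~\ref{L:collar}, by lifting the map of degree one to the real line.

For $V=W$, choose a continuous curve of unit vectors transversal to $A$ and pointing into $P$, whose base point runs along $e$ from one end to the other. Choose it so that the first and last vectors point out of $W$, across $\gamma$. By Lemma~\ref{L:escape} and (P3), the point where the corresponding ray leaves $W$ moves continuously in $\partial W$ from one end of $e$ to the other. By (a) it never lies in the interior of $e$. It therefore sweeps the complementary arc of $\partial W$, and a subinterval of the parameter gives the required family.

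\smallskip
\emph{Step 2. Let $V$ be the piece above $I$, and let $\delta$ be the continuation of $\gamma$ from $x_*$ until it leaves $V$. All rays that run in the interior of $V$ from the source to $x_*$, arriving from above, arrive on the same side of $\delta$.}

Let $\beta$ be such a ray, stopped at $x_*$. By (a) it is simple. It is not tangent to $\delta$ at $x_*$, since otherwise $\gamma$ would run along $\beta$ to $\partial P$.

We claim that $\delta$ does not meet $\beta$ again. Otherwise let $y=\gamma(t)$ be the first point where it does. By (a), $y$ is an interior point of $\beta$. Then $G'=\partial P\cup\gamma[0,t]\cup\beta$ is a net with four trivalent vertices, so its cost is $2$. The arcs of $\delta$ and $\beta$ between $x_*$ and $y$ form a simple loop in $V$. If this loop bounds a disc in $V$, that disc is a piece of $G'$. If not, $V$ is a collar of some $C\neq A$ and the loop bounds an annulus together with $C$. The initial part of $\beta$, up to $y$, cuts this annulus into a disc that is a piece of $G'$. In both cases $G'$ has a disc with no side on $A$, contrary to (b). This proves the claim.

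By Step 1 there is at least one such $\beta$, so Lemma~\ref{L:escape} shows that $\delta$ does leave $V$. Thus $\delta$ is a simple arc with both ends on $\partial V\setminus\partial P$. It separates $V$, and the source lies in one of the two parts. By the claim every $\beta$ stays in that part.

\smallskip
\emph{Step 3. Conclusion.} By symmetry we may assume that the rays of Step 2 arrive on the right of $\delta$. Describe a tangent line transversal to $I$ by its base point and by the angle $\theta\in(0,\pi)$ between its upward direction and the rightward direction of $I$. Let $\theta_*$ and $\theta_2$ be the angles of the paths of $G$ that are transversal to $I$ at $x_*$ and $x_2$.

Take the family of Step 1 above $I$, from the last time its endpoint is $x_*$ until it reaches $x_2$. Its tangent lines at the endpoints form a curve in the rectangle $[x_*,x_2]\times(0,\pi)$. This curve starts on the left side with $\theta<\theta_*$, by Step 2. It ends on the right side with $\theta>\theta_2$, because the last ray arrives inside the corner at $x_2$.

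The family below $[x_*,x_2]$ gives a second curve in the same rectangle. Its first and last rays arrive inside the two lower corners, so it starts with $\theta>\theta_*$ and ends with $\theta<\theta_2$.

The two curves must intersect. Hence a ray from above and a ray from below reach the same point of $I$ with the same tangent line. By (L1) they form a single ray that returns to $\partial P$, which contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:empty}]
By Proposition~\ref{P:exposed} and Lemma~\ref{L:collar} there is a seam $s$, joining boundary components $A$ and $C$. The net $\partial P\cup s$ has cost $1$, so Lemma~\ref{L:pieces} gives $\chi(P)=-1$. As $P$ is oriented and has at least two boundary components, it is a pair of pants.

The only piece of $\partial P\cup s$ is a collar of the third boundary component $B$, and its rim contains arcs of both $A$ and $C$. Lemma~\ref{L:collar} gives seams from $B$ to $A$ and from $B$ to $C$, each disjoint from $s$. Either of them, together with $s$, cuts $P$ into a disc.
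\end{proof}

\subsection{Periodic orbits and entropy}

\begin{proposition}\label{P:words}
In an empty pair of pants $P$, every non-trivial free homotopy class of loops contains a closed path whose length is at most a constant $L$ times its word length.
\end{proposition}

\begin{proof}
Two disjoint seams cut $P$ into an octagon $O$, and crossings of these seams define free generators of $\pi_1(P)$. Represent the class by a cyclically reduced word of length $n$. Glue $n$ copies of $O$ cyclically along copies of the seams, as the word prescribes. Since the word is cyclically reduced, two different sides of each copy are used. At each end of a glued side the two angles add up to $\pi$.

The result is therefore a polygon. It is an annulus immersed in $P$, and its core represents the class. Its area is $n\area O$ and its boundary has length at most $n\len\partial O$. Now apply Lemma~\ref{L:tight}.
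\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:entropy}]
By Proposition~\ref{P:cut} and Theorem~\ref{T:empty} there is an empty pair of pants $P$. It has at least $3^n/n$ free homotopy classes of word length $n$, and each contains a closed path of length at most $Ln$. This gives the exponential growth.

Let $K$ be the compact set of unit vectors of $P$ whose paths stay in $P$ for all time. There is $\eta>0$ such that two closed paths in $P$ are freely homotopic whenever their periods differ by less than $\eta$ and they stay $\eta$-close during the longer period. Sorting the closed paths above by their periods, we obtain an $(Ln,\eta)$-separated subset of $K$ with at least $\mathrm{const}\cdot3^n/n^2$ elements. So the entropy on $K$ is at least $(\log3)/L$.

The map $K\to T^1S$ commutes with the flows and is at most two-to-one. Such a map preserves topological entropy \cite[Theorem 17]{Bow}.
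\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
By Proposition~\ref{P:cut} and Theorem~\ref{T:empty}, $S$ can be cut into discs, annuli and empty pairs of pants. Discard those cutting curves that are contractible in $S$.

Each new region $Y$ is an old region $V$ with discs attached along some of its boundary components, and $Y$ is not a disc. If $\chi(Y)<0$, then $\chi(V)<0$, so $V$ is an empty pair of pants. Then $-1=\chi(V)\leq\chi(Y)<0$, so no disc was attached and $Y=V$. All the other new regions are annuli, and we merge adjacent ones.

There are now $2g-2$ empty pairs of pants. Their boundary components are matched in $3g-3$ pairs, each pair either bounding an annulus or being a single curve. Proposition~\ref{P:words} completes the proof.
\end{proof}

\subsection{Opaque annuli and invariant measures}

We keep the decomposition just constructed. A curve shared by two boundary components of pairs of pants is regarded as a degenerate annulus that is not opaque.

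\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
A closed path that meets an opaque annulus either lies in it, or leaves it each time through the boundary component by which it entered. So it can be homotoped off $\Gamma$.

Conversely, consider a non-trivial class with a representative disjoint from $\Gamma$. In the universal cover of $S$, call the lifts of the pairs of pants \emph{plaques} and the lifts of the annuli \emph{strips}. They are the vertices and the edges of a tree. Let $f$ be a deck transformation in the given class. If $f$ fixes a vertex, item (i) applies.

Otherwise $f$ translates along a line of the tree. A lift of our representative crosses all the strips on this line, so none of them covers an opaque annulus. Let $X$ be the union of the plaques and strips on the line, divided by $f$. It consists of finitely many plaques and strips, its boundary is made of complete paths, and its interior is an open annulus. Let $\sigma$ be a core curve in the interior. We shall cut a compact polygon containing $\sigma$ out of $X$.

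First, lifts of two disjoint seams divide each plaque into a tree of octagons. Keep the smallest subtree that contains the octagons meeting $\sigma$ and the octagons with a side on one of the two adjacent strips of $X$. The lifted seams along which we cut have both ends on $\partial X$, so no angle larger than $\pi$ is created. Outside a compact set, the remaining surface $X_1$ is a finite disjoint union of half-infinite bands. Each band is formed by one end of a strip and the octagons along it.

Next we close off these bands. Fix a strip of $X$, and a path segment $\beta$ in it that joins its two boundary lines. For a degenerate strip take a point with a transversal direction. At each end, the prolongation of $\beta$ projects to a ray in an empty pair of pants, starting on some boundary component $A$. By Theorem~\ref{T:empty} a seam $s$ joins the other two components. Cutting along $s$ gives a collar of $A$, and by Lemma~\ref{L:collar} the ray reaches its rim. We prolong $\beta$ up to this point. If the point lies on a lift of $s$, we add that lift.

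Doing this at both ends gives a compact connected graph $b$ that crosses the strip. Its free ends lie on boundary lines of the two adjacent plaques, different from the lines that bound the strip. Let $u$ generate the group of deck transformations preserving the strip. For large $|k|$, the graph $u^kb$ misses $\sigma$ and has its free ends on $\partial X$. Moreover, it separates in $X_1$ the far part of the corresponding band from $\sigma$.

Cut $X_1$ along one such graph for each band. The component containing $\sigma$ is compact. It is a polygon, since each segment along which we have cut ends on $\partial X$ or in the interior of another one. This polygon is planar and contains $\sigma$, so one of its boundary components is homotopic to $\sigma$ in $X$, up to orientation. Lemma~\ref{L:tight} gives the required closed path, which may be run in either direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(iii)]
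Let $\nu$ be the invariant measure. For nearby points $x,y$, let $N_T(v)$ be the number of times the path of $v$ crosses the chord $xy$ during $[0,T]$. By invariance,
\[
d(x,y)=\frac1T\int N_T\,d\nu
\]
does not depend on $T$. By (L2) the function $N_T$ is bounded, so absolute continuity and dominated convergence show that $d$ is continuous. Since $\nu$ has full support, $d(x,y)>0$ for $x\neq y$.

By (L2), almost every path passes through a small non-degenerate triangle $xyz$ in segments that join two different sides. Letting $T\to\infty$, we see that $d(x,y)+d(y,z)-d(x,z)$ is twice the mean rate of passages between $xy$ and $yz$. This rate is positive. Since $d$ is additive along a chord, we conclude that $d(x,z)\leq d(x,y)+d(y,z)$, with equality only if $y$ lies on the chord $xz$.

Let $Z$ be one of the annuli, and let $\eta>0$ be small enough for (P1) to apply to points of $Z$ at distance at most $\eta$. Consider chains of points in $Z$, with consecutive distances at most $\eta$, that go from one boundary component to the other. We minimise the sum of the values of $d$ on their links.

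Deleting a point whose neighbours are within distance $\eta$ of each other does not increase the sum. When no such deletion is possible, any two consecutive links contribute at least a fixed positive amount. So there is a minimising sequence with a bounded number of links, and a minimiser exists. The corresponding chain of chords has no corner, since cutting a corner would decrease the sum. It is thus a path segment across $Z$, and $Z$ is not opaque.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Chap}]
Equation~\eqref{eq:reduced} lifts to the orientation cover, so we may assume that $S$ is oriented. By \eqref{eq:lambda}, the flow on $\{H=h\}$ is a smooth time change of the flow of a path geometry. Item (i) follows from Theorem~\ref{T:entropy}.

For (ii) we use Katok's theorem \cite{Kat} in its version for flows \cite{LY,LS}: a smooth flow without fixed points on a closed 3-manifold, with positive topological entropy, has a hyperbolic periodic orbit with a transversal homoclinic orbit. A continuous first integral is constant on the unstable manifold of this orbit. By the inclination lemma, any short analytic arc that crosses the local unstable manifold transversally meets the global one at infinitely many points accumulating at the crossing. An analytic integral is therefore constant on these arcs, hence on an open set, and hence on the connected manifold $\{H=h\}$.

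For (iii), a Hamiltonisation gives a smooth invariant volume on the compact regular level $\{H=h\}$, and a time change only multiplies its density by a positive function. Theorem~\ref{T:main}(iii) then gives $\Gamma=\emptyset$.
\end{proof}

\section{Examples}\label{S:ex}

\subsection{Rubber rolling of a body of higher genus}\label{SS:rubber}

Let a rigid body bounded by a smooth closed surface $\Sigma$ roll over a fixed ball, without slipping or twisting and in the absence of external forces. For convex bodies this system is studied in \cite{KE}. We assume that the ball is small enough to touch the body at only one point in every position.

The configuration space $Q\subset\mathrm{SE}(3)$ has dimension $5$. The rotations about the centre of the ball act freely on $Q$ and preserve the kinetic energy, and the quotient is $\Sigma$. The admissible velocities are the rotations about the lines of the common tangent plane that pass through the contact point. None of these lines contains the centre of the ball, so this is a Chaplygin system with shape space $\Sigma$. If $\Sigma$ has genus at least two, Corollary~\ref{C:Chap} applies at every positive energy and for every distribution of mass.

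\subsection{Every multicurve occurs}

\begin{lemma}\label{L:realise}
Let $S$ be a closed Riemannian manifold of dimension at least $2$. Every skew-symmetric $(1,2)$ tensor $\T$ on $S$ is the gyroscopic tensor of a purely kinetic Chaplygin system with shape space $S$ and the given reduced metric.
\end{lemma}

\begin{proof}
Embed $S$ in a Euclidean space, and let $\alpha^1,\dots,\alpha^k$ be the restrictions of the forms $x_i\,dx_j$. The forms $d\alpha^l$ span $\Lambda^2T^*S$ at every point. Hence $\langle\T(Y,Z),X\rangle=\sum_ld\alpha^l(Y,Z)\beta_l(X)$ for suitable 1-forms $\beta_l$.

On $Q=S\times\R^k$ put $\omega^l=dz^l-\alpha^l$ and $D=\bigcap_l\ker\omega^l$. Take the metric
\[
\langle\cdot,\cdot\rangle+\sum_l\big(\beta_l\otimes\omega^l+\omega^l\otimes\beta_l+M\,\omega^l\otimes\omega^l\big),
\]
which is positive definite for large $M$. The translations of $\R^k$ make this a Chaplygin system. We have $[\hor Y,\hor Z]-\hor[Y,Z]=\sum_ld\alpha^l(Y,Z)\,\partial/\partial z^l$, so \eqref{eq:T} gives $\T$.
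\end{proof}

\begin{proposition}
Let $\Gamma$ be a union of disjoint, essential, pairwise non-isotopic simple closed curves on a closed oriented surface $S$ of genus $g\geq2$. There is a purely kinetic Chaplygin system on $S$ whose closed trajectories realise exactly those non-trivial classes that can be made disjoint from $\Gamma$.
\end{proposition}

\begin{proof}
Choose a metric for which the components of $\Gamma$ are the cores of disjoint flat cylinders, with coordinates $x\in\R/\mathbb{Z}$ and $y\in[0,1]$. Let $\Theta=F(y)\,dx$ on each cylinder and $\Theta=0$ elsewhere, where $F$ is supported in $(0,1)$ and $\int F\,dy>\pi$. Apply Lemma~\ref{L:realise}.

If $\theta$ is the angle between a path and the $x$-axis, \eqref{eq:lambda} gives $\dot y=\sin\theta$ and $\dot\theta=-F(y)\sin\theta$. Along a path going upwards, $\theta$ stays in $(0,\pi)$ and $d\theta/dy=-F(y)$. No such path goes through the cylinder. The complement of the cylinders has geodesic boundary, and there the paths are geodesics. So every non-trivial class in it is realised.
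\end{proof}

If $\Gamma$ has $3g-3$ components, every essential simple closed trajectory is isotopic to one of them.

\subsection{Necessity of the hypotheses}\label{SS:limits}

Reversibility cannot be dropped. On a closed hyperbolic surface the choice $\lambda\equiv1$ gives the horocycle flow, which has zero entropy and no periodic orbits. The next proposition deals with the other hypotheses.

\begin{proposition}
Let $V$ be a unit vector field on a closed Riemannian manifold $S$ of dimension at least $2$. There is a purely kinetic Chaplygin system on $S$ whose unit speed flow has its non-wandering set in the invariant graphs of $\pm V$. Its topological entropy equals that of $V$.
\end{proposition}

\begin{proof}
Define skew-symmetric operators
\[
B_XY=\langle V,Y\rangle\nabla_XV-\langle\nabla_XV,Y\rangle V+\langle X,Y\rangle V-\langle V,Y\rangle X,
\]
and apply Lemma~\ref{L:realise} to $\langle\T(Y,Z),X\rangle=\langle B_XY,Z\rangle$. Equation~\eqref{eq:reduced} becomes $\nabla_{\dot s}\dot s=B_{\dot s}\dot s$. At unit speed the function $w=\langle V,\dot s\rangle$ satisfies $\dot w=1-w^2$. So the non-wandering set lies in $\{w=\pm1\}$, where $\dot s=\pm V$.
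\end{proof}

An irrational linear field on the torus gives a Chaplygin system with zero entropy and no periodic orbits.

For $r\geq3$, take the product of a hyperbolic surface with a flat torus of dimension $r-2$, and let $V$ be a parallel field along the torus. The entropy is zero, although the fundamental group grows exponentially. Here $\T(Y,Z)=\langle V,Z\rangle Y-\langle V,Y\rangle Z$, so the system is even locally $\phi$-simple in the sense of \cite{GNM}.

Finally, by Wilson's theorem \cite{Wil}, every closed 3-manifold has a smooth non-vanishing vector field whose limit sets are finitely many periodic orbits. Thus every closed 3-manifold is the shape space of a Chaplygin system with zero entropy.

\section{Future work}\label{S:future}

Theorem~\ref{T:main}(iii) shows that an opaque annulus is incompatible with a regular invariant measure. We do not know whether it always produces an open set of wandering points. It would also be interesting to treat energies below the maximum of the potential, where the region of possible motion has a boundary. Lastly, the examples of Section~\ref{SS:limits} with $r\geq3$ are dissipative. We do not know whether exponential growth of $\pi_1(S)$ forces positive entropy for Chaplygin systems that preserve a volume but are not Hamiltonisable.

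\appendix

\section{Proof of Lemma~\ref{L:tight}}\label{A:tight}

Fix $\varepsilon>0$ much smaller than $\varepsilon_0$. Fermi coordinates along paths give a constant $\kappa$ with the following property. For every unit vector $v$ at $x\in S$, the closed ball of radius $2\varepsilon$ about $x$ carries a unit vector field $E$ that has the path of $v$ as an integral curve and satisfies $|\nabla E|\leq\kappa$ and $|dE^\flat|\leq\kappa$.

\subsection*{Cutting along a chord}

Let $\alpha:[0,\varepsilon]\to\sigma$ run along $\sigma$ with unit speed. Let $\beta_t$ be the chord in $S$ between the images of $\alpha(0)$ and $\alpha(t)$. We claim that the $\beta_t$ lift to a continuous family of segments in $W$ from $\alpha(0)$ to $\alpha(t)$.

The set of $t$ up to which this holds is closed, because $W$ is compact. To see that it is open, lift the chords close to $\beta_t$ to a slight enlargement of $W$. If $\beta_t$ is constant, or meets $\partial W$ only at its ends, these lifts lie in $W$ by (P1). Otherwise $\beta_t$ lies in a side of $W$, by (L1). Near $\beta_t$ the polygon is then an intersection of closed sides of at most three short path segments. By (L2) the nearby chords stay on each of these sides. This proves the claim.

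In particular $\alpha[0,t]$ is homotopic to $\beta_t$ in $W$ with fixed ends. Since $\sigma$ is not contractible, it follows that $\len\sigma>\varepsilon$.

Put $\beta=\beta_\varepsilon$. If $\beta$ touches $\partial W$ at an interior point of $\beta$, it lies in $\sigma$, and being homotopic to $\alpha$ it equals $\alpha$. If not, $\alpha\cup\beta$ is a contractible simple loop and bounds a disc $\Delta\subset W$. This loop contracts within the union of the chords $\beta_t$, so that union covers $\Delta$. Hence $\Delta$ is mapped into the ball of radius $2\varepsilon$ about $\alpha(0)$.

Removing $\Delta$ gives a polygon $W'\subset W$ in which $\sigma$ is replaced by a homotopic boundary component $\sigma'$. We call this operation a \emph{cut}. When $\beta=\alpha$ we put $W'=W$.

Let $\Phi(W)=\len\sigma+\kappa\area W$, and let $E$ be the vector field associated with $\dot\beta(0)$. Stokes' theorem gives $\len\beta\leq\int_\alpha E^\flat+\kappa\area\Delta$. Therefore
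\begin{equation}\label{eq:drop}
\Phi(W)-\Phi(W')\ \geq\ \varepsilon-\int_\alpha E^\flat\ =\ \frac12\int_0^\varepsilon|\dot\alpha-E(\alpha)|^2\,dt .
\end{equation}

\subsection*{Passage to the limit}

Among all polygons obtained from $W$ by finitely many cuts, choose a sequence $W_k$ along which $\Phi$ tends to its infimum. The corresponding boundary components $\sigma_k$ are simple and homotopic to $\sigma$, and their lengths lie in $(\varepsilon,\Phi(W)]$. Parametrise them periodically by arclength. After passing to a subsequence, the lengths converge and the curves converge uniformly on compact intervals. The limit is a closed curve $\sigma_\infty$ in $W$, homotopic to $\sigma$.

Fix $t$ and apply \eqref{eq:drop} to the cut of $W_k$ along $\alpha_k=\sigma_k|_{[t,t+\varepsilon]}$. The left-hand side tends to zero. By Gronwall's inequality, the uniform distance from $\alpha_k$ to the integral curve of the associated field with the same initial point tends to zero. That integral curve is a path, so $\sigma_\infty|_{[t,t+\varepsilon]}$ is a path.

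As $t$ is arbitrary, $\sigma_\infty$ is a closed path, of length at most $\Phi(W)$. Being a uniform limit of simple curves, it does not cross itself in $W$. \qed

\section{Proof of Lemma~\ref{L:thin}}\label{A:thin}

Let $c$ be a boundary component of a region $Z$, parametrised by arclength $x$. Let $n_x(y)$ be the Riemannian geodesic that leaves $c$ orthogonally into $Z$. Since $|\lambda|$ is bounded, for a small $\delta$ independent of $Z$ the Fermi coordinates $(x,y)$ are nearly isometric on boxes of size $\delta$.

The boundary paths of $Z$ do not cross. So, by (L3), we may also assume that whenever $n_x$ meets $\partial Z$ with $0<y\leq\delta$, it does so almost orthogonally. Let $y(x)>0$ be the first such value of $y$, or $\delta$ if there is none. This function is $1$-Lipschitz, and it is smooth where it is less than $\delta$.

If $y(x_0)\geq\delta/2$ for some $x_0$, then $Z$ contains the box $|x-x_0|\leq\delta/4$, $0\leq y\leq\delta/4$. Its area is at least $a:=\delta^2/16$.

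Hence, if $\area Z<a$, we have $y(x)<\delta/2$ everywhere. The map $c\times[0,1]\to Z$ given by $(x,t)\mapsto n_x(t\,y(x))$ is then a local diffeomorphism that takes boundary to boundary, so it is a covering. Since $Z$ is oriented, it is an annulus. The covering has degree one on $c\times\{0\}$, so it is a diffeomorphism. The other boundary component is the graph of $y(x)$, and its length is at most $2\len c$. The roles of the two components can be exchanged. \qed

\begin{thebibliography}{99}
\small
\bibitem{APB} J.C. \'Alvarez Paiva and G. Berck, Finsler surfaces with prescribed geodesics. arXiv:1002.0243.
\bibitem{BGT} A. Boulanger, S. Ghazouani and G. Tahar, Closed geodesics in dilation surfaces. arXiv:2110.06061.
\bibitem{Bow} R. Bowen, Entropy for group endomorphisms and homogeneous spaces. \emph{Trans. Amer. Math. Soc.} {\bf 153} (1971), 401--414.
\bibitem{CCLM} F. Cantrijn, J. Cort\'es, M. de Le\'on and D. Mart\'in de Diego, On the geometry of generalized Chaplygin systems. \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 132} (2002), 323--351.
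\bibitem{Chap} S.A. Chaplygin, On the theory of motion of nonholonomic systems. The reducing-multiplier theorem. \emph{Regul. Chaotic Dyn.} {\bf 13} (2008), 369--376 (Russian original 1911).
\bibitem{Choi} S. Choi, Convex decompositions of real projective surfaces I, II. \emph{J. Differential Geom.} {\bf 40} (1994), 165--208 and 239--283.
\bibitem{DP} N.S. Dairbekov and G.P. Paternain, Entropy production in Gaussian thermostats. \emph{Comm. Math. Phys.} {\bf 269} (2007), 533--543.
\bibitem{DM} J. Denvir and R.S. MacKay, Consequences of contractible geodesics on surfaces. \emph{Trans. Amer. Math. Soc.} {\bf 350} (1998), 4553--4568.
\bibitem{Din} E.I. Dinaburg, On the relations among various entropy characteristics of dynamical systems. \emph{Math. USSR Izv.} {\bf 5} (1971), 337--378.
\bibitem{EM} J. Echevarr\'ia Cuesta and J. Marshall Reber, Thermostats without conjugate points. arXiv:2501.01923.
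\bibitem{GNM} L.C. Garc\'ia-Naranjo and J.C. Marrero, The geometry of nonholonomic Chaplygin systems revisited. \emph{Nonlinearity} {\bf 33} (2020), 1297--1341.
\bibitem{Had} J. Hadamard, Les surfaces \`a courbures oppos\'ees et leurs lignes g\'eod\'esiques. \emph{J. Math. Pures Appl.} (5) {\bf 4} (1898), 27--73.
\bibitem{HS} J. Hass and P. Scott, Shortening curves on surfaces. \emph{Topology} {\bf 33} (1994), 25--43.
\bibitem{Kat} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES} {\bf 51} (1980), 137--173.
\bibitem{Koi} J. Koiller, Reduction of some classical non-holonomic systems with symmetry. \emph{Arch. Ration. Mech. Anal.} {\bf 118} (1992), 113--148.
\bibitem{KE} J. Koiller and K. Ehlers, Rubber rolling over a sphere. \emph{Regul. Chaotic Dyn.} {\bf 12} (2007), 127--152.
\bibitem{Koz79} V.V. Kozlov, Topological obstructions to the integrability of natural mechanical systems. \emph{Dokl. Akad. Nauk SSSR} {\bf 249} (1979), 1299--1302.
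\bibitem{Koz22} V.V. Kozlov, On the integrability of circulatory systems. \emph{Regul. Chaotic Dyn.} {\bf 27} (2022), 11--17.
\bibitem{LY} Z. Lian and L.-S. Young, Lyapunov exponents, periodic orbits, and horseshoes for semiflows on Hilbert spaces. \emph{J. Amer. Math. Soc.} {\bf 25} (2012), 637--665.
\bibitem{LS} Y. Lima and O. Sarig, Symbolic dynamics for three-dimensional flows with positive topological entropy. \emph{J. Eur. Math. Soc.} {\bf 21} (2019), 199--256.
\bibitem{MS} L. Macarini and F. Schlenk, Positive topological entropy of Reeb flows on spherizations. \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 151} (2011), 103--128.
\bibitem{Morse} M. Morse, A fundamental class of geodesics on any closed surface of genus greater than one. \emph{Trans. Amer. Math. Soc.} {\bf 26} (1924), 25--60.
\bibitem{Whi} J.H.C. Whitehead, Convex regions in the geometry of paths. \emph{Quart. J. Math.} {\bf 3} (1932), 33--42; Addendum, {\bf 4} (1933), 226--227.
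\bibitem{Wil} F.W. Wilson, On the minimal sets of non-singular vector fields. \emph{Ann. of Math.} {\bf 84} (1966), 529--536.
\bibitem{Woj} M.P. Wojtkowski, W-flows on Weyl manifolds and Gaussian thermostats. \emph{J. Math. Pures Appl.} {\bf 79} (2000), 953--974.
\end{thebibliography}

\end{document}
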